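# A Selection Rule for Homoclinic Loops at Symmetric Resonance Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all orbits that stay near a finite family of transverse homoclinic loops of a Hamiltonian saddle with eigenvalues $\pm1$, in any dimension. Right-angle turns between loops, which earlier shadowing theorems exclude, are decided by a quartic coefficient, assumed nonzero. At the symmetric resonance junction of $N\ge3$ degrees of freedom this gives an explicit selection rule, which holds for all time for the exact Hamiltonian. For $N=3$ we prove the pairing of homoclinic orbits observed by Goto and Nozaki and find its lifetime.

## 1 Introduction

Arnold diffusion [1] carries orbits of a nearly integrable Hamiltonian along resonance lines. At a junction of these lines the motion is comparatively fast [2,3], and it is organized by the homoclinic loops of a saddle of the averaged system. Goto and Nozaki [4] studied a junction of three identical degrees of freedom through an approximate Poincaré map. They exhibited six homoclinic orbits and found numerically that nearby orbits alternate for a long time between two of them. They suggested that this pairing might act as a selection rule.

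For a simple real leading eigenvalue, the dynamics near a family of loops was described completely by Turaev and Shilnikov [5,6]; see also [7–9]. At a symmetric junction, however, all unstable eigenvalues coincide. In that case Bolotin and MacKay [10] and Bolotin and Negrini [11] constructed orbits shadowing chains of loops, provided the symplectic angles between successive loops are nonzero and of one sign. This angle vanishes exactly for the pairs of [4].

Symmetric loops in four dimensions are studied in [12,13]. Bakrani [14] recently treated switching and multi-bump homoclinic orbits near a bouquet of four loops, with coupled Schrödinger equations in view. Our statements on the critical level with two degrees of freedom are the ones closest to that work. The interaction law $Te^{-2T}$ used below also occurs for solitons in orthogonal components, as shown by Martel and Nguyen [15].

In this paper we obtain the following results.

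1. A necessary and sufficient condition for a chain of loops to be shadowed, right angles included, with uniqueness and hyperbolicity (Theorem 1). Existence for chains without right angles is the case known from [10,11].
2. Transversality of the loops and the explicit rule at the symmetric junction, for every $N\ge3$ (Theorem 2).
3. For $N=3$, the existence, instability and lifetime of the pairs (Theorem 3).
4. The same rule, for infinite time, for the exact Hamiltonian and for the map of [4]. For the map it holds down to exponentially small energies (Theorem 4).

## 2 Reduction near a Resonance Junction

Consider
$$\mathcal H=\tfrac12|J|^2+\epsilon H^1(J,\theta),\qquad \theta\in\mathbb T^N,$$
with $H^1$ real analytic, near $J^0=\omega\mathbf 1$, where $\mathbf 1=(1,\dots,1)$ and $\omega>0$. Let $q\in\mathbb T^N/\mathbb T^1$ be $\theta$ modulo the diagonal. We identify the tangent spaces of this torus with $\mathbf 1^\perp$, of dimension $n=N-1$. Let $V(q)$ be the average of $H^1(J^0,\theta)$ along the diagonal.

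Put $J=J^0+\sqrt\epsilon\,p+\epsilon y\,\mathbf e_N$ with $p\in\mathbf 1^\perp$. Then
$$(J-J^0)\cdot d\theta=\sqrt\epsilon\,(p\cdot dq+\sqrt\epsilon\,y\,d\theta_N).$$
On the surface $\mathcal H=\frac12|J^0|^2+\epsilon V(0)$, take $t=\sqrt\epsilon\,\theta_N/\omega$ as time. The motion then has the Hamiltonian
$$-\omega y=\tfrac12|p|^2+H^1(J^0,\theta)-V(0)+O(\sqrt\epsilon),$$
of period $\sigma=2\pi\sqrt\epsilon/\omega$ in $t$. For bounded $p$, one averaging step brings it to
$$K+R(q,p,t),\qquad K=\tfrac12|p|^2+V(q)-V(0),\qquad \|R\|=O(\sigma).\tag{1}$$
Here $\|R\|$ is the $C^2$ norm in $(q,p)$, maximized over $t$.

Up to scaling, the map of [4] is
$$F_\sigma:\quad p'=p-\sigma\nabla V(q),\qquad q'=q+\sigma p'.$$
By [16], a truncation $K_\sigma=K+O(\sigma)$ of the Baker–Campbell–Hausdorff series has a time-$\sigma$ map within $O(e^{-c/\sigma})$ of $F_\sigma$. Both estimates hold on a fixed complex neighborhood of a given compact set. The function $K_\sigma$ is built from Poisson brackets of $V$ and $|p|^2$, so it has their common symmetries.

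The discrepancy between the two maps is exact symplectic and is generated by an exponentially small Hamiltonian. Thus, with a smaller $c>0$, $F_\sigma$ is the period map of
$$K_\sigma+R,\qquad \|R\|\le e^{-c/\sigma}.\tag{2}$$

## 3 Dynamics near a Saddle with Equal Eigenvalues

### 3.1 Geometry near the saddle

In this section $K$ is any real analytic Hamiltonian on an open subset of $T^*\mathbb T^n$, $n\ge2$. It has an equilibrium $O$ with $K(O)=0$, whose linearization is diagonalizable with eigenvalues $\pm1$. Eigenvalues $\pm\lambda$ are reduced to this case by dividing $K$ by $\lambda$.

There are analytic canonical coordinates near $O$, with $\dot u=\partial_sK$ and $\dot s=-\partial_uK$, in which
$$K=\langle u,s\rangle+G(u,s),\tag{3}$$
and every monomial of $G$ has degree at least two in $u$ and at least two in $s$.

To obtain them, first straighten the Lagrangian manifolds $W^u$ and $W^s$ to $\{s=0\}$ and $\{u=0\}$. The part of $K$ linear in $s$ is then $\langle X(u),s\rangle$, with $X=u+O(|u|^2)$. Poincaré's theorem linearizes $X$, and we apply the cotangent lift of this linearization. The same operation on $W^s$ removes the remaining terms linear in $u$, and gives (3).

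Let $Q(u,s)$ be the quartic part of $G$. If $K$ is even, these changes are the identity up to cubic terms. They alter the quartic part of $K$ only by a Poisson bracket with $\langle u,s\rangle$, which has no term of bidegree $(2,2)$. In that case $Q$ is the $(2,2)$ part of $K$ in the linear coordinates.

Fix a small $r$ and let $\mathcal B=\{|u|,|s|\le r\}$. In the box of twice this size, $\log|u|$ and $-\log|s|$ increase at rates $1+O(|u||s|)\in[\frac12,2]$. A *passage* is an orbit segment in $\mathcal B$ from $|s|=r$ to $|u|=r$.

Let $\gamma_i$ be finitely many homoclinic orbits of $O$. We assume that they are *transverse*: along each of them, $TW^u\cap TW^s$ is the flow direction alone. For small $r$, $\gamma_i$ meets $\mathcal B$ in two rays. It leaves $\mathcal B$ at $(u,s)=(b_i,0)$ and returns at $(0,a_i)$. Define
$$c_{ij}=\langle a_i,b_j\rangle,\qquad \kappa_{ij}=Q(b_j,a_i),\qquad
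\chi_{ij}=\begin{cases}\operatorname{sgn}c_{ij},&c_{ij}\ne0,\\ -\operatorname{sgn}\kappa_{ij},&c_{ij}=0.\end{cases}$$
We assume that $\chi_{ij}\ne0$ for all $i,j$.

Let $\Gamma=\{O\}\cup\bigcup\gamma_i$, and let $\mathcal U$ be its closed $\rho$-neighborhood. For small $\rho$, an orbit in $\mathcal U$ alternates between long stays in $\mathcal B$ and excursions along loops. The sequence $(i_k)$ of these loops is its *itinerary*. We write $f\asymp g$ when $f/g$ lies between two positive constants.

### 3.2 Passages and loops

The first lemma is a second-order form of Shilnikov's boundary value problem; compare [11].

**Lemma 1.** *For large $T$ and $|\alpha|=|\beta|=r$, there is exactly one passage with $s(0)=\alpha$ and $u(T)=\beta$. With $x=e^{-T}$, it satisfies*
$$u(0)=x\big(\beta+O(Tx)\big),\qquad s(T)=x\big(\alpha+O(Tx)\big),\tag{4}$$
$$K=x\big(\langle\alpha,\beta\rangle-2Tx\,Q(\beta,\alpha)+O(x)\big).\tag{5}$$
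*The first derivatives of the remainders in $(\alpha,\beta,T)$ obey the same bounds.*

*Proof.* Put $\hat u=e^{T-t}u$ and $\hat s=e^ts$. On any passage $|u||s|\le r^2e^{-T/2}$. Hence $\log|\hat u|$ and $\log|\hat s|$ vary by $O(Te^{-T/2})$, and $|\hat u|,|\hat s|\le2r$.

Write $G(\xi u,\eta s)=\xi^2\eta^2g(u,s,\xi,\eta)$, so that $g=Q+O(|\xi|+|\eta|)$. The variables $(\hat u,\hat s)$ move under the Hamiltonian
$$x\,g(\hat u,\hat s,e^{t-T},e^{-t}).$$
The last two arguments have bounded integrals over $[0,T]$, and $(Tx)^2=O(x)$. The time-$T$ map is therefore
$$\mathrm{id}+Tx\,(\partial_sQ,-\partial_uQ)+O(x).$$

After the substitution $t=T\tau$, this estimate also holds for complex data and complex $T$, in neighborhoods of fixed size. Cauchy's inequality extends it to derivatives. The boundary conditions thus have a unique solution, with
$$\hat u(0)=\beta-Tx\,\partial_sQ(\beta,\alpha)+O(x),\qquad \hat s(T)=\alpha+O(Tx).$$
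It stays in $\mathcal B$ because $|u|$ and $|s|$ are monotone. This proves (4). Finally $K=x\langle\hat u(0),\alpha\rangle+O(x^2)$, and Euler's identity $\langle\partial_sQ,s\rangle=2Q$ gives (5). ∎

Let $P_i$ be the flow map along $\gamma_i$, from the exit section $|u|=r$ to the entry section $|s|=r$.

**Lemma 2.** *For small $(s,u)$, the equation*
$$P_i(\beta,s)=(u+\mu\alpha,\alpha),\qquad |\alpha|=|\beta|=r,\tag{6}$$
*has a unique solution $(\alpha,\beta,\mu)$ near $(a_i,b_i,0)$. The solution and the flight time $\ell_i(s,u)$ are smooth in $(s,u)$. Moreover, $\mu=0$ exactly when $K(\beta,s)=K(u,\alpha)$.*

*Proof.* At $(b_i,0)$, the derivative in $\beta$ of the first component of $P_i$ is injective, by transversality. Its image lies in $a_i^\perp$, by conservation of energy. Variations of $\mu$ supply the direction $a_i$, so the implicit function theorem applies. The last assertion follows from $\partial_\mu K(u+\mu\alpha,\alpha)>0$. ∎

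We join these segments as in Lin's method [17]. Given an itinerary and times $T=(T_k)$, a *broken orbit* consists of passages of duration $T_k$ from $(u_k,\alpha_k)$ to $(\beta_{k+1},s_{k+1})$, such that $(\alpha_k,\beta_k,s_k,u_k)$ satisfies (6) for the loop $i_k$. Let $E_k$ be the energy of passage $k$. By Lemma 2, a broken orbit is a true orbit exactly when all $E_k$ are equal.

Write $c_k$ and $\kappa_k$ for the coefficients of the transition $i_k\to i_{k+1}$. Put $x_k=e^{-T_k}$ and $\bar x=\sup_kx_k$. Sequences carry the supremum norm.

**Lemma 3.** *If $\bar x$ is small, there is a unique broken orbit with $(\alpha_k,\beta_k)$ near $(a_{i_k},b_{i_k})$. Uniformly in $k$ and in the itinerary,*
$$E_k=x_k\big(c_k-2\kappa_kT_kx_k+O(\bar x)\big).\tag{7}$$
*For bounded $T$, its variation satisfies*
$$\delta E_k=-x_k(c_k-4\kappa_kT_kx_k)\,\delta T_k+O(x_k\bar x)\|\delta T\|.\tag{8}$$

*Proof.* Substitute (4) into the functions of Lemma 2. The result is a fixed point equation for $(\alpha_k,\beta_k)_k$ on a product of small spherical caps, with Lipschitz constant $O(\bar x)$. Its solution satisfies
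$$|\alpha_k-a_{i_k}|+|\beta_k-b_{i_k}|=O(\bar x),\qquad |\delta\alpha_k|+|\delta\beta_k|=O(\bar x)\|\delta T\|.$$
Inserting these bounds into (5) and its derivative gives (7) and (8). ∎

### 3.3 The selection rule

Call a sequence *admissible at $E\neq0$* if $\chi_{i_ki_{k+1}}=\operatorname{sgn}E$ for all $k\in\mathbb Z$. Let $\Lambda_E$ be the union of the full orbits of energy $E$ contained in $\mathcal U$, and put $L=\log(1/|E|)$.

**Theorem 1.** *For every sufficiently small $\rho$ there is $E_0>0$ with the following properties.*

*(a) For $0<|E|<E_0$, the itineraries in $\Lambda_E$ are exactly the admissible sequences. Each belongs to one orbit, and $\Lambda_E$ is hyperbolic in its energy level.*

*(b) On $\Lambda_E$, a passage from $\gamma_i$ to $\gamma_j$ lasts $L+O(1)$ if $c_{ij}\ne0$. It lasts $\frac12(L+\log L)+O(1)$ if $c_{ij}=0$.*

*(c) $\Lambda_0=\Gamma$.*

*Proof. Necessity.* An orbit in $\Lambda_E$, $E\ne0$, is a broken orbit with all $E_k=E$. The quantity $\bar T=\log(1/\bar x)$ is large when $\rho$ is small. Apply (7) at an index with $x_k\ge\bar x/2$. Whether or not $c_k$ vanishes, we obtain
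$$|E|\ge C^{-1}\bar T\bar x^2.\tag{9}$$

Now take an arbitrary $k$. If $c_k\ne0$, then (7) gives
$$E=c_kx_k\big(1+O(\bar T\bar x)\big).$$
If $c_k=0$, the error in (7) is $O(\bar x^2)$, which is $O(|E|/\bar T)$ by (9). Hence
$$-2\kappa_kT_kx_k^2=E\big(1+O(1/\bar T)\big).$$
In both cases the transition has the required sign.

Let $T_k^0$ be the large root of $|c_k|e^{-T}=|E|$ in the first case, and of $2|\kappa_k|Te^{-2T}=|E|$ in the second. The same formulas give $\|T-T^0\|\le1$. This proves (b).

*Existence and uniqueness.* Take an admissible sequence and consider the cube $\|T-T^0\|\le1$. There $x_k\asymp|E|$ if $c_k\ne0$, and $x_k\asymp\sqrt{|E|/L}$ if $c_k=0$. Set $d_k=1$ and $d_k=2$ in these two cases. Equations (7) and (8) give
$$\begin{aligned}
\log(E_k/E)&=-d_k(T_k-T_k^0)+O(1/L),\\
\delta\log(E_k/E)&=-d_k\,\delta T_k+O(1/L)\|\delta T\|.
\end{aligned}\tag{10}$$
For small $|E|$, the map
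$$T_k\mapsto T_k+d_k^{-1}\log(E_k/E)$$
is therefore a contraction of the cube into itself. Its fixed point is a true orbit. This orbit lies in $\mathcal U$ for small $|E|$, because its distance from $\Gamma$ tends to zero uniformly as $E\to0$. Every orbit in $\Lambda_E$ with this itinerary has $T$ in the cube, so the orbit is unique.

*Hyperbolicity.* A bounded orbit of the linearized return map gives a bounded variation of the broken orbit, with all $\delta E_k=0$. By (10), $\delta T=0$, and then the whole variation vanishes.

We use the theorem of Sacker and Sell [18]. A continuous linear cocycle over a compact invariant set, with no nonzero bounded orbit, is hyperbolic over each minimal subset. It is hyperbolic over the whole set if its stable dimension is the same on all minimal subsets. Our cocycle is symplectic, so that dimension is always $n-1$.

*The zero level.* An orbit in $\Lambda_0$ may end on $W^s_{\rm loc}$ or begin on $W^u_{\rm loc}$. The corresponding $u_k$ or $s_k$ is then zero, and we assign $x=0$ to that infinite stay in $\mathcal B$. Formula (7) still holds for every finite passage. If there is such a passage, (9) contradicts $E=0$. Otherwise the orbit is $O$ or, by uniqueness in Lemma 2, one of the $\gamma_i$. ∎

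## 4 Symmetric Hamiltonian with $N\ge3$

### 4.1 Homoclinic loops and their transitions

The lowest symmetric harmonics give
$$K_*=\tfrac12|p|^2+\frac1N\sum_{l<m}\big(\cos(q_l-q_m)-1\big).$$
We call a real analytic $K$ *symmetric* if it has three properties:

- it vanishes at $O=(0,0)$;
- it is invariant under permutations of the indices and under $(q,p)\mapsto(-q,-p)$;
- it is sufficiently close to $K_*$ on a fixed complex neighborhood of $\{K_*\le1\}$.

After scaling, this class contains the model of [4] with $h_1>0$ and small $h_2/h_1$, $h_3/h_1$. Up to an additive constant, it also contains the corresponding $K_\sigma$ for small $\sigma$.

For a nonempty proper subset $A\subset\{1,\dots,N\}$, put $v_A=\mathbf 1_A-\frac{|A|}N\mathbf 1$. Let $\mathcal V$ consist of these $2^N-2$ vectors. When $N=3$, we add the six vectors $\mathbf e_l-\mathbf e_m$.

**Theorem 2.** *Let $K$ be symmetric. For each $v\in\mathcal V$ there is a transverse loop $\gamma_v$, running once around the circle $\mathbb Rv$ in the direction $v$. Theorem 1 applies to these loops, with constants uniform in $K$, and*
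$$\chi_{vw}=+1\ \text{ if }\langle v,w\rangle>0,\qquad \chi_{vw}=-1\ \text{ if }\langle v,w\rangle\le0.$$
*In particular, $\gamma_{v_B}$ can follow $\gamma_{v_A}$ above the critical energy exactly when $N|A\cap B|>|A||B|$. It can follow below the critical energy exactly when $N|A\cap B|\le|A||B|$.*

*Proof.* We begin with $K_*$, for which
$$\ddot q_l=\frac1N\sum_m\sin(q_l-q_m).$$
Transversality means that the velocity is the only decaying solution of the variational equation, up to a factor. This holds for variations along $v$ by a Wronskian argument, so only normal variations need to be checked.

We use the Pöschl–Teller operators $\mathcal L_\eta=-\partial_t^2+1-\eta\operatorname{sech}^2t$. Below the essential spectrum $[1,\infty)$, $\mathcal L_2$ has the single eigenvalue $0$, and $\mathcal L_6$ has the eigenvalues $-3$ and $0$.

For $q=S(t)v_A$ the equation is $\ddot S=\sin S$. Its loop is $S=4\arctan e^t$, with $\cos S=1-2\operatorname{sech}^2t$. The normal space splits into the zero-sum vectors supported in $A$ and those supported in $A^c$. On the first summand,
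$$\ddot\xi=\frac{|A|+(N-|A|)\cos S}{N}\,\xi,$$
that is, $\mathcal L_\eta\xi=0$ with $\eta=2(1-|A|/N)<2$. This operator is positive and has no kernel. The second summand is treated in the same way.

For $N=3$ and $q=S(t)(1,0,-1)$, the equation is $\ddot S=\frac13(\sin S+\sin2S)$. Its loop is given by $\cot(S/2)=-\sinh t/\sqrt3$. The variation along $(1,-2,1)$ satisfies
$$\ddot\xi=(\cos S)\,\xi=\Big(1-\frac6{\cosh^2t+2}\Big)\xi.$$
For $t\ne0$,
$$2\operatorname{sech}^2t<\frac6{\cosh^2t+2}<6\operatorname{sech}^2t.$$
Comparison with $\mathcal L_2$ makes the first eigenvalue negative. Comparison with $\mathcal L_6$ makes the second min–max value positive. Zero is therefore not an eigenvalue.

The linear coordinates are $u=(p+q)/\sqrt2$ and $s=(p-q)/\sqrt2$. Thus $a_v=b_v=rv/|v|$, and $c_{vw}$ has the sign of $\langle v,w\rangle$. The quartic term of $K_*$ is $\frac1{24N}\sum_{l<m}(q_l-q_m)^4$, so
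$$Q(u,s)=\frac1{16N}\sum_{l<m}(u_l-u_m)^2(s_l-s_m)^2.\tag{11}$$

This is positive for all nonzero $u,s\in\mathbf 1^\perp$. Indeed, choose $l,m$ with $u_l\ne u_m$. If $s_l=s_m$, choose $h$ with $s_h\ne s_l$. Then $u_h$ differs from $u_l$ or from $u_m$, which gives a positive term. The stated signs follow.

Now let $K$ be any symmetric Hamiltonian. The permutation representation on $\mathbf 1^\perp$ is absolutely irreducible. Hence $O$ is critical, and the quadratic part of $K$ is a combination of $|p|^2$, $\langle p,q\rangle$ and $|q|^2$. The eigenvalues remain $\pm\lambda$, and the linear coordinates $u,s$ remain scalar combinations of $p,q$.

The phase cylinder over $\mathbb Rv$ is a component of the fixed set of a symmetry subgroup. For $v_A$ this subgroup consists of the permutations preserving $A$. For $\mathbf e_l-\mathbf e_m$ it is generated by minus a transposition. The cylinder is therefore invariant, and its separatrix loops persist with the same directions $a_v=b_v$.

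Transversality and positivity of $Q$ are open conditions. The chart (3) and the maps $P_i$ depend continuously on $K$, and the numbers $c_{vw}$ do not change. This gives uniform constants. Finally, $\langle v_A,v_B\rangle=|A\cap B|-|A||B|/N$. ∎

For $N=3$ the twelve loops are the six orbits of [4], each taken in both directions. Solutions of the same two shapes occur in the three-rotor problem [19], where the coupling has the opposite sign. The twelve directions are spaced by $30^\circ$, and the rule reads as follows.

| Angle from $v$ to $w$ | Allowed for | Passage time, up to $O(1)$ |
|---|---|---|
| $0^\circ,\ \pm30^\circ,\ \pm60^\circ$ | $E>0$ | $L$ |
| $\pm90^\circ$ | $E<0$ | $\frac12(L+\log L)$ |
| $\pm120^\circ,\ \pm150^\circ,\ 180^\circ$ | $E<0$ | $L$ |

Every loop has five successors above the critical energy and seven below it. The topological entropy $h$ of the flow on $\Lambda_E$ is thus asymptotic to the root of $5e^{-hL}=1$ above, and of $5e^{-hL}+2e^{-hL/2}=1$ below. Hence
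$$h\sim\frac{\log5}{L}\quad(E\downarrow0),\qquad h\sim\frac{2\log(1+\sqrt6)}{L}\quad(E\uparrow0).$$

### 4.2 Pairs of homoclinic orbits

Let $N=3$. The three pairs reported in [4] are exactly the orthogonal ones, such as $(1,0,-1)$ and $(1,-2,1)$.

**Theorem 3.** *Let $K$ be symmetric and let $v,w\in\mathcal V$ be orthogonal.*

*(a) For small $|E|$, a periodic orbit in $\mathcal U$ alternating between $\gamma_v$ and $\gamma_w$ exists exactly when $E<0$. It is unique, its period is $L+\log L+O(1)$, and its unstable multiplier has modulus $\asymp L^2$.*

*(b) Start at an entry point $(u_0,\alpha_0)$ with*
$$|u_0|=\delta,\qquad|\alpha_0-a_v|\le\delta,\qquad|K|\le\delta^2,$$
*and put $\Delta=\log(1/\delta)$. Until it leaves $\mathcal U$, the orbit alternates between $\gamma_{\pm v}$ and $\gamma_{\pm w}$. As $\delta\to0$, the number of loops it makes and the time it takes to leave are, respectively,*
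$$(1+o(1))\frac{\Delta}{\log\Delta},\qquad(1+o(1))\frac{\Delta^2}{2\log\Delta}.$$

*Proof.* We prove (b) first. Suppose that at entry $k$ we have $|\alpha_k-a_{i_k}|\le C_1|u_k|$ and $|u_k|\ge\delta$. By (4), $|u_k|\asymp x_k$, so $K=O(x_k^2)$. Equation (5) and positivity of $Q$ give
$$\langle a_{i_k},\beta_{k+1}\rangle=2T_kx_kQ(\beta_{k+1},\alpha_k)+O(x_k)\asymp T_kx_k.$$

Since $n=2$, the point $\beta_{k+1}$ lies at distance $\asymp T_kx_k$ from one of the two vectors of length $r$ orthogonal to $a_{i_k}$. Both are exit directions of loops, so the orbit follows one of these loops. Also $|s_{k+1}|\asymp x_k$, which is much smaller than that distance. Lemma 2 and smoothness of $P_i$ yield
$$|u_{k+1}|\asymp T_kx_k,\qquad |\alpha_{k+1}-a_{i_{k+1}}|\le C(|u_{k+1}|+|s_{k+1}|)\le2C|u_{k+1}|.$$
Here $C$ comes from Lemma 2 and is independent of $C_1$. The induction closes with $C_1=\max(1,2C)$, and
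$$T_{k+1}=T_k-\log T_k+O(1),\qquad T_0=\Delta+O(1).\tag{12}$$

For small $\rho$, (12) holds as long as the orbit remains in $\mathcal U$. Conversely, the orbit remains in $\mathcal U$ as long as $T_k$ exceeds a constant depending on $\rho$. The number of steps is therefore asymptotic to $\int_2^\Delta dT/\log T$, and the total time to $\int_2^\Delta T\,dT/\log T$. This proves (b).

In (a), only the multiplier does not follow directly from Theorems 1 and 2. Along the periodic orbit, all $x_k$ are comparable and $\langle\alpha,\beta\rangle=O(x)$. Differentiating (4) and (5) within the energy level gives
$$\begin{aligned}
\langle\alpha,\delta\beta\rangle+4TxQ\,\delta T&=O\big(|\delta\alpha|+Tx|\delta\beta|+x|\delta T|\big),\\
\delta u+x\beta\,\delta T&=O\big(x|\delta\alpha|+x|\delta\beta|+Tx^2|\delta T|\big),\\
\delta s&=O(x)\big(|\delta\alpha|+|\delta\beta|+|\delta T|\big).
\end{aligned}$$
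Because $n=2$, we have $|\langle\alpha,\delta\beta\rangle|\asymp|\delta\beta|$. In the cone $|\delta\alpha|\le C_1|\delta u|$, these relations imply
$$|\delta u|\asymp x|\delta T|,\qquad|\delta\beta|\asymp T|\delta u|,\qquad|\delta s|=O(|\delta u|).$$
By Lemma 2, the next entry vector lies in the same cone, and $|\delta u|$ has been multiplied by a factor $\asymp L$. The cone has nonempty interior and the orbit makes two loops per period. Its multiplier therefore has modulus $\asymp L^2$. ∎

## 5 Time-Dependent and Asymmetric Perturbations

For (1) and (2), the averaged energy is no longer conserved. Over an infinite itinerary it could drift across zero, where the rule changes. We exclude this by minimizing an action, in the spirit of the a priori bounds for minimal periodic orbits in [20].

**Theorem 4.** *There are $M,E_0>0$ with the following properties. Let $K$ be symmetric, and let $R$ be smooth with period $\sigma\le\frac18$ in $t$. No symmetry is required of $R$.*

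*(a) Suppose that $0<|E|<E_0$ and $\|R\|\le|E|^M$. The itineraries of the full orbits of $H=K+R$ in*
$$\mathcal U\cap\{\tfrac12\le K/E\le2\}$$
*are exactly the sequences admissible at $E$. Every periodic admissible sequence is realized by a periodic orbit.*

*(b) For $N=3$, Theorem 3(b) holds for $H$ if $\|R\|\le\delta^M$.*

*Proof.* Over times $O(L)$, Gronwall's inequality bounds the $C^1$ distance between the two flows by $\|R\||E|^{-C}$. It bounds the second derivatives of the unperturbed flow by $|E|^{-C}$. The implicit equations in Lemmas 1 and 2 have derivatives with bounded inverses. For large $M$, their solutions for $H$ therefore exist and are $O(|E|^3)$-close in $C^1$ to those for $K$, uniformly in the starting or arrival time.

*Necessity.* In $\mathcal B$, the condition $|K|\ge|E|/2$ forces $|u|,|s|\ge C^{-1}|E|$. So $|u|$ still grows and $|s|$ still decays exponentially, and every passage lasts $O(L)$. Equation (7) holds with an additional error $O(|E|^3)$, where $E_k$ is now the value of $K$ at entry $k$. The derivation of (9) and of the signs needs only $\frac12\le E_k/E\le2$. Hence the itinerary is admissible.

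*Broken orbits.* Fix an admissible sequence of period $m$, with indices in $\mathbb Z/m$. Let piece $k$ consist of passage $k$ followed by loop $k+1$. Prescribe its starting phase $\phi_k\in\mathbb R/\sigma\mathbb Z$ and its total duration $D_k$, with
$$|D_k-D_k^0|\le\tfrac14,\qquad D_k^0=T_k^0+\ell_{i_{k+1}}(0,0).$$
For now these parameters are independent.

Use the perturbed passage starting at time $\phi_k$ and the perturbed loop arriving at time $\phi_k+D_k$. To the fixed point problem of Lemma 3, add the equations
$$T_k=D_k-\ell_{i_{k+1}}(s_{k+1},u_{k+1}).$$
The passage data $(u_k,s_{k+1})$ have derivatives $O(\bar x+|E|^3)$ in $(\alpha_k,\beta_{k+1},T_k)$. The enlarged problem is thus still a contraction, uniformly in $m$. It gives a broken orbit depending smoothly on $(D,\phi)$, within $O(|E|^3)$ of the unperturbed one. By (10), along piece $k$,
$$K/E=e^{-d_k(D_k-D_k^0)}+o(1),\qquad H/E=e^{-d_k(D_k-D_k^0)}+o(1),\tag{13}$$
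uniformly as $E\to0$. In particular $\frac12<K/E<2$.

*The action.* Close the gaps by the straight segments $(u_k+\mu\alpha_k,\alpha_k)$ in the entry sections. For the resulting closed curve, define
$$W(D,\phi)=\oint p\cdot dq-\sum_k\int_{\text{piece }k}H\,dt+E\sum_kD_k.$$
The direction $(\alpha,0)$ spans the kernel of the symplectic form restricted to $|s|=r$. The gaps therefore contribute only endpoint terms to the first variation, and these cancel the terms $p\cdot\delta q$ of the pieces. Writing $H_k^-$ and $H_k^+$ for the initial and final values of $H$ on piece $k$, we obtain
$$dW=\sum_k\big[(E-H_k^+)\,dD_k+(H_k^--H_k^+)\,d\phi_k\big].\tag{14}$$

*Minimization.* Minimize $W/E$ on the nonempty compact set of parameters satisfying
$$\phi_{k+1}=\phi_k+D_k\pmod\sigma.$$
By (13) and (14), $W/E$ is strictly increasing in $D_k$ where $D_k-D_k^0\ge\frac18$. It is strictly decreasing where $D_k-D_k^0\le-\frac18$.

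Suppose that $|D_k-D_k^0|=\frac14$ at a minimum. Move this single $D_k$ inward by $\sigma$, keeping all other parameters fixed. The constraints are preserved and $W/E$ decreases, which is a contradiction. Thus every $D_k$ is interior.

We may now increase $\phi_k$ and $D_{k-1}$ by a small amount and decrease $D_k$ by the same amount. This variation preserves the constraints, so (14) gives $H_k^-=H_{k-1}^+$. Along the gap, $H$ is strictly increasing in $\mu$, so the gap has length zero. The minimizer is a true periodic orbit.

Since $\chi_{vw}=\chi_{wv}$, any finite admissible word becomes periodic when it is followed by its reversal. Apply this to longer and longer central words of a given admissible sequence. The initial points and phases lie in a compact set, and the durations of the pieces are bounded above and below. A limit of these periodic orbits has the given itinerary. This proves (a).

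For (b), use the first paragraph of the proof with $\delta$ in place of $|E|$. Each step of the induction leading to (12) acquires an error $O(\delta^3)$. Over the total time $O(\Delta^2)$, $K$ changes by less than $\delta^2$. Since $x_k\ge C^{-1}\delta$, the induction is unchanged. ∎

**Corollary.** *Suppose that the averaged Hamiltonian $K$ in (1) is symmetric, and let $\epsilon$ and $\sigma$ be small.*

*(i) The exact flow of $\mathcal H$ obeys the rule of Theorem 2, in the sense of Theorem 4(a), for*
$$C\epsilon^{1/(2M)}\le|E|<E_0.$$
*The nonresonant part of $H^1$ is arbitrary. An asymmetric resonant term of $C^2$ size at most $|E|^M/2$ may also be added.*

*(ii) For every sufficiently small $\epsilon$, the exact flow has topological entropy at least $C^{-1}\sqrt\epsilon$ on the energy surface of Section 2.*

*(iii) For some $c'>0$, the map $F_\sigma$ obeys the rule for $e^{-c'/\sigma}\le|E|<E_0$, with energy measured by $K_\sigma-K_\sigma(O)$. For $N=3$, it shows the pairing of Theorem 3(b) for all small $\delta\ge e^{-c'/\sigma}$.*

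*Proof.* Parts (i) and (iii) follow from (1), (2) and Theorem 4.

For (ii), fix a small $E<0$. Replacing $w$ by $-w$ reverses the sign of $\langle v,w\rangle$, so at least half of the loops can follow any given loop. There are thus at least $2^m$ admissible words of length $m$. Their orbits complete $m$ loops within original time $Cm/\sqrt\epsilon$. Orbits that remain sufficiently close have the same itinerary, so different words give separated orbits. ∎

## 6 Discussion

The pairing seen in [4] has the following explanation. On the critical level, conservation of energy forces an orbit to turn through nearly a right angle at the saddle. For $N=3$, the symmetry provides a loop in exactly that direction. A deviation $\delta$ from the loops then grows only to about $\delta\log(1/\delta)$ at each passage, so the alternation lasts a long time.

On the critical level the alternation always ends in at least one time direction, by Theorem 1(c). Periodic pairs exist only below that level. Their multipliers are of order $\log^2(1/|E|)$, whereas the shadowing orbits of [11] have multipliers at least of order $1/|E|$.

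The selection rule concerns the turning angle, and it does not confine an orbit to one pair. Repeated turns of $30^\circ$ above the critical energy, or of $150^\circ$ below it, lead from any of the twelve loops to any other. By Theorem 4 these transitions occur in the exact system.

Some questions remain outside these results. Our transversality statement is for the averaged flow within its energy level. We neither prove nor use the exponentially small splitting of the map along the flow direction. We do not construct orbits that diffuse out of the junction. Large asymmetry, as in the second numerical example of [4], and the doubly degenerate case $c_{ij}=\kappa_{ij}=0$ are also not covered.
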